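# A short elementary proof of Graham's rearrangement conjecture for large subsets of $\mathbb F_2^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bedert, Bucić, Kravitz, Montgomery and Müyesser proved that every sufficiently large subset of $\mathbb F_2^n\setminus\{0\}$ can be ordered so that its partial sums are distinct. We give a short, self-contained proof. Beyond basic algebra and probability, it uses only the bounded differences inequality.

## 1. Introduction

An ordering $s_1,\dots,s_k$ of a subset of an abelian group is *valid* if the partial sums $s_1,\ s_1+s_2,\ \dots,\ s_1+\dots+s_k$ are distinct. Graham conjectured in 1971 that every subset of $\mathbb F_p\setminus\{0\}$ has a valid ordering. We reprove the following analogue, the main theorem of [1].

**Theorem 1.** *There is an absolute constant $C$ such that, for every $n$, every set $S\subseteq\mathbb F_2^n\setminus\{0\}$ with $|S|\ge C$ has a valid ordering.*

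### Previous proofs

The proof in [1] has five cases, three dense and two sparse. It uses the Freiman–Ruzsa theorem, a Fourier-analytic regularity lemma, a connecting lemma for robust expanders from [2], and a hypergraph matching lemma from [3]. When $S$ is almost the whole group, it relies on the random Hall–Paige theorem and the sorting-network method of Müyesser and Pokrovskiy [3].

Kuang and Wang [5] and Nguyen, Tran and Vu [6] have since extended Theorem 1 to all finite abelian groups. Both combine anticoncentration estimates with the local repair method of Pham and Sauermann [4]. For sets that are dense in a subgroup, both adapt the absorption argument of [1]. The recent preprint [7] concerns general finite groups; I have not had access to its proofs.

### What is new

The statement of Theorem 1 is unchanged; the contribution is a proof that needs none of the results above.

Let $G=\mathbb F_2^n$, and give each edge $xy$ of the complete graph on $G$ the *colour* $x+y$. An *$S$-path* is a path whose edges have distinct colours, all in $S$, and which omits at most one colour of $S$. List the omitted colour, if any, and then the colours along the path. This is a valid ordering, since its partial sums are a translate of distinct vertices of the path.

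We may assume that $S$ spans $G$. Theorem 1 therefore follows from two propositions.

**Proposition A.** *If $S\subseteq G\setminus\{0\}$ and $|S|\ge(1-2^{-80})|G|$, then there is an $S$-path.*

**Proposition B.** *For each $0<\varepsilon\le 1/2$ there is a constant $C$ such that, if $S\subseteq G\setminus\{0\}$ spans $G$ and $C\le|S|\le(1-\varepsilon)|G|$, then there is an $S$-path.*

There are three main simplifications.

1. Proposition A has a direct algebraic proof, which replaces the random Hall–Paige machinery.
2. A random quotient, allowed to identify a few colours, makes every set dense. This removes both sparse cases and the Freiman–Ruzsa theorem.
3. One operation, called a detour, both joins paths and absorbs leftover colours. This removes Fourier analysis, robust expanders and the separate construction of an absorbing path.

Several ideas are borrowed. Removable zero-sum gadgets, absorption at the end of a path, and passing to a subspace in which $S$ is not concentrated on a hyperplane all come from [1], which also uses quotients that are injective on $S$. Lemma 3 is an instance of Rödl's nibble [9], proved here in full. Section 2 modifies an algebraic structure by local trades, in the spirit of Keevash [10]. Its switch is a short exchange of the kind used by Hall [11] (see also [12]), and its last step resembles Kotzig's argument for Euler tours [13].

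The one quoted result is the following.

**Bounded differences inequality [8].** Suppose a real function of $k$ independent random variables changes by at most $D$ when one variable is changed. Then it differs from its mean by more than $t$ with probability at most $2\exp(-2t^2/(kD^2))$.

## 2. Proof of Proposition A

We split $G$ into blocks of bounded size. Each block can be covered, in many ways, by two cycles whose colours are the block's own elements. We remove the unwanted colours by local exchanges, and only afterwards choose the cycles so that the result is connected.

Let $E$ be a subspace of dimension at least $2$, identified with a field with primitive element $g$. The cycle $1,g,g^2,\dots$ has vertex set $E\setminus\{0\}$, and its colours $(1+g)g^i$ run once through $E\setminus\{0\}$. Call it the *Singer cycle* of $E$.

Let $N=|G|$, and let $m_1,\dots,m_r$ be the nonzero vectors outside $S$. Then $r+1\le 2^{-80}N$. If $r=0$, delete an edge from the Singer cycle of $G$. So assume $r\ge1$.

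### Blocks

Put $q=2^{32}$, and choose $k\equiv n\pmod{32}$ with $2\le k\le33$. A random subspace of dimension $k+32$ contains a given nonzero vector with probability less than $2^{65}/N$. Hence some subspace $E$ of this dimension contains no $m_i$ and no nonzero sum $m_1+\dots+m_i$.

Write $G=U\oplus W$ with $U\subset E$ and $\dim U=k$. Make $W$ a vector space over $\mathbb F_q$ in which $E\cap W$ is a one-dimensional subspace. Write $\bar x$ for the $W$-component of $x$.

A *block* is a set $U+(V\setminus\{0\})$, where $V$ is a one-dimensional $\mathbb F_q$-subspace of $W$. The blocks partition $G\setminus U$ and have equal size, less than $2^{65}$. One of them is $E\setminus U$. Any other block is *dirty* if it contains some $m_i$, and *clean* otherwise.

A *factor* of a block $B$ is an ordered pair of disjoint cycles which together have vertex set $B$ and use each colour in $B$ exactly once.

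**Lemma 2.** *Take two sequences of vertices of a block $B$, possibly empty, whose terms together are $\mathbb F_2$-linearly independent modulo $U$. Then $B$ has a factor whose first and second cycles contain the first and second sequences, respectively, as paths.*

*Proof.* Identify $U$ and $V$ with fields having primitive elements $h$ and $g$. Define a permutation of $B$ by
$$\theta(u,g^i)=\bigl(h^{(-1)^i}u,\ g^{i+1}\bigr),\qquad 0\le i\le q-2 .$$
Since $g,h\ne1$, the map $x\mapsto x+\theta(x)$ also permutes $B$. Since $\theta^{q-1}(u,1)=(hu,1)$, the permutation $\theta$ has exactly two cycles, one with $u=0$ and one with $u\ne0$. These form a factor.

Let the given sequences have lengths $a$ and $b$, so that $a+b\le32$. The vertices $\theta^i(0,1)$ for $0\le i<a$ and $\theta^i(1,1)$ for $a\le i<a+b$ are independent modulo $U$, because $1,g,\dots,g^{31}$ is a basis of $V$. So some $\mathbb F_2$-linear automorphism of $U+V$ fixes $U$ and sends these vertices to the given terms. It sends our factor to the required one. ∎

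The Singer cycle of $E$ and one factor of each clean or dirty block form a 2-regular graph on $G\setminus\{0\}$ that uses every nonzero colour once. We will specify edges to delete from this graph and edges to add.

Fix the factors of the dirty blocks now, but postpone the choice for the clean blocks. To delete an edge in a clean block, we *request* that it lie on a specified cycle of the factor, the first unless stated otherwise. We maintain the following condition.

> **(∗)** In each clean block the requested edges form vertex-disjoint paths, each requested from a single cycle. All their vertices together are $\mathbb F_2$-independent modulo $U$.

By Lemma 2, such requests can always be met. The degrees and colours of the resulting graph do not depend on how they are met.

### Switches and cuts

Let $xy$ be an edge in a block $B$ whose colour $c$ also lies in $B$. Then $\bar x=\lambda\bar c$ for some $\lambda\in\mathbb F_q\setminus\{0,1\}$, which we call the *parameter* of the ordered edge $xy$. Edges of colour $c$ exist with every such parameter.

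Suppose that $x'+y'=c$, where $x'$ and $y'$ lie in two further blocks. Put
$$a=\lambda\bar y',\qquad b=a+x+x',\qquad\text{so that}\quad \bar b=(1+\lambda)\bar x' .$$
Consider the two triples of edges
$$xy,\quad y'a,\quad x'b\qquad\text{and}\qquad x'y',\quad yb,\quad xa .$$
They are perfect matchings of the same six vertices, and corresponding edges have the same colour. Each edge of the first triple lies inside a block, and its two ends are independent modulo $U$.

To *switch $xy$ to $x'y'$* is to delete the first triple and add the second. This changes neither the degrees nor the colours used.

To *cut $xy$ at $x'y'$* is to do the same without adding $x'y'$. This removes the colour $c$ and lowers the degrees of $x'$ and $y'$ by one.

Call a clean block *fresh* if it has no requests yet. Steps 1 and 2 make requests in at most $9r$ blocks, and at most $r$ blocks are dirty. So throughout these steps, the number of vectors outside fresh blocks is at most
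$$(10r+1)2^{65}<N/1000. \tag{1}$$

### Step 1: removing the unwanted colours

Delete an edge $wv$ of the Singer cycle of $E$ such that $w$, $v$ and $c=w+v$ all lie outside $U$. Such an edge exists because at most $3|U|$ edges fail this condition.

We now perform $r$ rounds, keeping $w$ fixed and updating $v$ and $c$. After $i$ rounds the following will hold.

- Every nonzero colour is used once, except $m_1,\dots,m_i$ and $c$, which are unused.
- The vertices $w$ and $v$ have degree $1$, and all others have degree $0$ or $2$.
- Both $v$ and $c$ lie in blocks that are not dirty, and $v+c=w+m_1+\dots+m_i$.

Let $m=m_{i+1}$. For $t,t'\in G$, the walk from $v$ with colours $t,t',m,c,t$ visits
$$v_1=v+t,\quad v_2=v+t+t',\quad v_3=v_2+m,\quad v_4=v_3+c,\quad v_5=v+c+m+t' .$$
We claim that $t,t'$ can be chosen so that $t,t',v_1,\dots,v_5$ lie in seven different fresh blocks.

Choose $t,t'$ independently and uniformly at random. Each of the seven vectors is then uniform. Any two are either independent random variables or differ by one of the fixed vectors
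$$v,\quad m,\quad c,\quad m+c,\quad v+c+m .$$
None of these lies in $U$. The first three lie in blocks, and $m$ and $c$ lie in different blocks. The last equals $w+(m_1+\dots+m_{i+1})$, where $w\in E\setminus U$ and the bracket is zero or outside $E$.

Two vectors differing by $z\notin U$ can share a block only if it is the block of $z$. So each of the 21 pairs shares a block with probability at most $2^{65}/N\le2^{-15}$. Together with (1), this proves the claim.

Now make the following changes.

- Cut the edge of colour $m$, which lies in a dirty block, at $v_2v_3$. Let $\mu$ be its parameter.
- In the block of $t'$, request an edge of colour $t'$ with parameter $\lambda\notin\{0,1,\mu,1+\mu\}$, and cut it at $v_1v_2$.
- In the block of $t$, request an edge of colour $t$, and cut it at $v_4v_5$.
- Add the edges $vv_1$ and $v_3v_4$, which have colours $t$ and $c$.

Six of the seven fresh blocks receive a single requested edge. The block of $v_2$ receives a two-edge path whose vertices have $W$-components $\lambda\bar v_2$, $\bar v_2$ and $(1+\mu)\bar v_2$. These are independent by the choice of $\lambda$, so (∗) holds.

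The colours $m$ and $t'$ have been removed and $c$ has been restored. The vertex $v$ now has degree $2$, the vertex $v_2$ has degree $0$, and $v_5$ has degree $1$. No other degree has changed. Since $v_5+t'=v+c+m$, replacing $(v,c)$ by $(v_5,t')$ completes the round.

After $r$ rounds the graph uses exactly the colours of $S\setminus\{c\}$. Apart from isolated vertices, it consists of one path and some cycles. It remains to make it connected.

### Step 2: attaching the dirty blocks

In each dirty block, at least one of the two cycles has lost an edge. If the other has not, take an edge $xy$ on it. By (1), there is an $x'$ such that $x'$ and $y'=x'+x+y$ both lie in fresh blocks. These blocks are different, because $x'+y'$ lies in a dirty block. Switch $xy$ to $x'y'$.

### Step 3: linking the clean blocks

Let there be $K$ clean blocks. By (1), at least half of all blocks are clean, and $K\ge2^{13}$. Each clean block has two cycles, still to be chosen; call them its *nodes*.

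Three different blocks are *collinear* if their subspaces $V$ lie in a common two-dimensional $\mathbb F_q$-space. A *link* is a triple of nodes, one from each of three collinear blocks. We claim that some set of links forms a connected hypergraph on the $2K$ nodes, with each node in at most six links.

Add links one at a time, each time reducing the number of components. A component with $j$ nodes then has at most $j-1$ links. So more than half of its nodes are *light*, meaning that they lie in at most five links.

If there are several components, take a light node in a smallest one, and let $B$ be its block. The other components contain more than $K/2$ light nodes, which lie in more than $K/4-1$ blocks other than $B$. The blocks other than $B$ fall into classes of size $q$, where any two blocks in one class are collinear with $B$. There are at most $2K/q<K/4-1$ classes. So two of these light nodes form a link with the chosen node, and we add this link. This proves the claim.

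For each link in turn we make one switch. Choose $z_1,z_2,z_3\in W$ in its three blocks with $z_1+z_2+z_3=0$. For $\mathbb F_2$-independent $\alpha,\beta\in\mathbb F_q$, the switch with $x=\beta z_1$, $y=(\alpha+\beta)z_1$, $x'=\alpha z_2$ and $y'=\alpha z_3$ deletes the edges
$$\{\beta z_1,(\alpha+\beta)z_1\},\qquad \{\alpha z_2,(\alpha+\beta)z_2\},\qquad\{\alpha z_3,\beta z_3\}.$$
Request these edges from the three nodes of the link.

Condition (∗) is preserved if, for each $i$, the vectors $\alpha z_i$ and $\beta z_i$ are independent modulo $U$ and the earlier requested vertices of their block. There are at most $3+2\cdot11=25$ such vertices. Choosing first $\alpha$ and then $\beta$, we must avoid at most $3\cdot2^{26}<q$ values each time, so a suitable choice exists.

### Step 4: choosing the factors

For each node, order and orient its requested paths $Q_1,\dots,Q_j$ and concatenate them into one sequence. Here $j\ge1$, since every node is in a link. Apply Lemma 2 to every clean block, carry out all deletions and additions, and discard isolated vertices.

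What remains of a node is $j$ disjoint paths, which we call *arcs*. They join the last vertex of each $Q_i$ to the first vertex of $Q_{i+1}$, with indices modulo $j$. No added edge meets the interior of an arc. So the number of components of the graph depends only on which pairs of vertices the arcs join.

Choose the orientations to minimise the number of components. Suppose that the two arcs at the ends $x,y$ of some $Q_i$ lie in different components. Write them as $x^-\cdots x$ and $y\cdots y^+$. Reversing $Q_i$ replaces them by arcs $x^-\cdots y$ and $x\cdots y^+$, and leaves the ends of all other arcs unchanged. At least one of the two components is a cycle, so this merges them, contradicting minimality.

Thus all arcs of a node lie in one component. The edges added for a link join arcs of its three nodes. By Step 3, all arcs therefore lie in one component.

The remains of the Singer cycle of $E$ are joined to an arc by the edge $vv_1$ of the first round. Each dirty cycle has been broken into paths, possibly single vertices, whose ends are joined to arcs by added edges of the form $xa$ or $yb$. So the graph is connected, and it is an $S$-path. ∎

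## 3. Proof of Proposition B

We put most of the colours on disjoint paths of bounded length, which contain many removable zero-sum quadruples. We then use these quadruples to join the paths and to append the remaining colours.

Put
$$s=|S|,\qquad p=\varepsilon/2,\qquad \eta=p^5/10^4,\qquad \ell=\lceil24/\eta^4\rceil .$$
Let $L$ be a multiple of $6$ that is large in terms of these constants $p,\eta,\ell$, and let $T$ be large in terms of $L$. All $O(\cdot)$ and $o(\cdot)$ terms refer to $s\to\infty$ with the constants fixed, and are uniform in everything else.

### Step 1: making $S$ dense

If $|G|\ge2s/\eta$, take a uniformly random linear surjection onto a space $G'$ with $s/\eta\le|G'|<2s/\eta$. A given nonzero vector lies in the kernel with probability at most $\eta/s$. So some member of $S$ maps to zero with probability at most $\eta$. By Markov's inequality, more than $\eta s$ pairs from $S$ have equal images with probability at most $1/2$.

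Fix a map for which neither event occurs, and replace $G$ and $S$ by their images. Now $S$ is a multiset, and a path may use each colour as often as it occurs in $S$. An $S$-path in the quotient lifts to one in the original space.

In every case we may therefore assume that $S$ is a spanning multiset of $s$ nonzero vectors, with at least $(1-\eta)s$ distinct values, and that
$$s/(1-\varepsilon)\le|G|<2s/\eta .$$

Start with $H=G$, and let $A$ contain one copy of each value in $S$. While some hyperplane of $H$ contains all but at most $\eta^2s$ members of $A$, replace $H$ by that hyperplane and $A$ by its intersection with it. This cannot happen $j=\lfloor1/\eta\rfloor$ times, since we would then have $s/2\le|A|\le|H|<2^{1-j}s/\eta$, which is false. So the process stops with $|A|\ge(1-2\eta)s$.

Form $X\subseteq A$ by keeping each member independently with probability $\eta$. By the bounded differences inequality and a union bound, we can fix an outcome in which $|X|\le2\eta s$ and every hyperplane of $H$ misses at least $\eta^3s/2$ members of $X$. This has the following consequence.

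> **(†)** If $X'$ is obtained from $X$ by deleting at most $\eta^3s/4$ members, then every vector in $H$ is a sum of fewer than $\ell$ linearly independent members of $X'$.

Indeed, $X'$ spans $H$ and $|X'|\ge\eta^3s/4$. A shortest representation $x_1+\dots+x_r$ of a vector has independent terms. The sets $x_1+\dots+x_{3i}+X'$ for $0\le3i\le r$ are pairwise disjoint, since otherwise three or more terms could be replaced by two. Hence $r<3|G|/|X'|\le\ell$.

If $H=G$, put $\Omega=G$. Otherwise choose $e\in S\setminus H$ and put $\Omega=H\cup(H+e)$. In both cases
$$s/2\le|A|\le(1-\varepsilon)|\Omega| . \tag{2}$$

### Step 2: gadgets, strings and detours

**Gadgets.** Choose $\lceil s/20\rceil$ disjoint quadruples $(a,b,c,d)$ in $A\setminus X$ with $a+b=c+d$, such that different quadruples have different sums $a+b$. Call them *gadgets*.

This can be done greedily. At each stage at least $s/2$ elements are unused, and they form at least $(1/8-o(1))s^2$ pairs. At most $s^2/40$ pairs have a previously used sum. More than $|G|$ pairs remain, so two of them have the same sum, and these two are disjoint.

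Call the other members of $A\setminus X$ *free*. There are more than $s/2$ of them.

**Strings.** We arrange all the gadgets and all but $o(s)$ free elements into disjoint sequences of length $L$, called *strings*. Each string is a concatenation of sextuples. A sextuple either consists of six free elements or has the form
$$(f,a,b,f',c,d),$$
where $f,f'$ are free and $(a,b,c,d)$ is a gadget. We require two properties.

- The $L+1$ partial sums of each string, including $0$, are distinct.
- Each vector occurs $O(s^{1/3})$ times, in total over all strings, as a difference of two partial sums of the same string.

Build the strings greedily, using the gadgets first, by appending pieces $(f,a,b)$, $(f,c,d)$ or $(f)$. The differences among the new partial sums of one piece are gadget elements or sums $a+b=c+d$. Each vector arises in this way at most three times overall.

A difference between a new and an old partial sum is $f$ plus a vector not depending on $f$. Choose $f$ so that none of these $O(1)$ differences is zero or has already occurred at least $s^{1/3}$ times. There are $O(s)$ differences in all, so only $O(s^{2/3})$ values of $f$ are excluded. We can thus continue until $O(s^{2/3})$ free elements remain. Discard the last string if it is incomplete.

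We identify a string with the path $P\subseteq H$ through its partial sums. To *remove* a gadget from a translate of this path, replace $(f,a,b,f',c,d)$ by $(f,f')$. The new path has the same ends and a subset of the old vertices, and the colours $a,b,c,d$ are released.

**Detours.** Let $y\in G$, and let $\mathbf x=(x_1,\dots,x_r)$ be linearly independent with $1\le r\le\ell$. Write $\sigma_i=x_1+\dots+x_i$, with $\sigma_0=0$, and $\sigma=\sigma_r$.

Given a gadget, interchange the names $c$ and $d$ if necessary so that $a+d\ne\sigma$. Its *$(y,\mathbf x)$-detour* is the walk from $y$ with colours $a,b,x_1,\dots,x_r,c$. By the *vertices* of the detour we mean the $r+3$ vertices after $y$:
$$y+a,\qquad y+a+b+\sigma_i\quad(0\le i\le r),\qquad y+\sigma+d .$$
One further step, of colour $d$, would lead to $y+\sigma$.

Fix $(y,\mathbf x)$. Each entry in this list determines the gadget, so any given vertex lies on at most $r+3$ detours. Two entries coincide only if $b=\sigma_i$ or $c=\sigma+\sigma_i$ for some $i$. Thus all but $O(1)$ gadgets give a detour with $r+3$ distinct vertices. From now on we consider only such detours.

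### Step 3: placing the strings

**Lemma 3.** *After discarding strings of total length at most $s/L$, we can translate the others to disjoint paths in $\Omega$ so that, for every $(y,\mathbf x)$, at least $p^{r+3}s/20-o(s)$ of the $(y,\mathbf x)$-detours have no vertex on these paths.*

*Proof.* Discard fewer than $T$ strings and split the rest into $T$ batches of equal size $\kappa$. Put $\beta=\kappa(L+1)/|\Omega|$. By (2), $T\beta\le(1+1/L)(1-\varepsilon)\le1-p$. Define
$$u_0=1,\qquad u_{i+1}=u_i\exp(-\beta/u_i).$$
Then $u_{i+1}\ge u_i-\beta$, so $u_i\ge p$ for all $i\le T$.

We track the following *test families* of subsets of $\Omega$, with members counted with multiplicity.

- **(a)** For each string $P$: the translates $P+z$ with $z\in\Omega$.
- **(b)** For each batch and each $v\in\Omega$: the $\kappa(L+1)$ sets $(P+z)\setminus\{v\}$, where $P$ is in the batch and $v\in P+z$.
- **(c)** For each $(y,\mathbf x)$ and each $0\le j\le r+3$: the sets $D\cap\Omega$ of size $j$, where $D$ is the vertex set of a $(y,\mathbf x)$-detour.

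There are $s^{O(1)}$ test families. Each has $O(s)$ members, all of the same bounded size. Each vertex lies in $O(s^{1/3})$ members of any one family; for (b), this follows from the bound on repeated differences.

Call $Z\subseteq\Omega$ *$u$-typical* if every test family $\mathcal F$ has $u^j|\mathcal F|+o(s)$ members contained in $Z$, where $j$ is the size of its members. We place the batches in turn, keeping the uncovered set $u_i$-typical after $i$ batches. Initially it is $\Omega$, which is $1$-typical.

Suppose the uncovered set $Z$ is $u$-typical, where $u=u_i$. Place each string of the next batch, independently, on a uniformly random translate contained in $Z$. Let $Z'$ be the part of $Z$ that remains uncovered.

By (a), each string has $(1+o(1))u^{L+1}|\Omega|$ choices. For a set $F\subseteq Z$ of bounded size, let $\pi_P(F)=O(1/s)$ be the probability that the chosen translate of $P$ meets $F$. By (b), $\sum_P\pi_P(\{v\})=\beta/u+o(1)$ for every $v\in Z$, where the sum is over the batch. The expected number of strings covering two given vertices is $O(s^{-2/3})$. Therefore
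$$\sum_P\pi_P(F)=|F|\beta/u+o(1), \tag{3}$$
and so
$$\Pr(F\subseteq Z')=\prod_P\bigl(1-\pi_P(F)\bigr)=\exp(-|F|\beta/u)+o(1).$$

The expected number of members of a test family $\mathcal F$ inside $Z'$ is thus $u_{i+1}^j|\mathcal F|+o(s)$. Moving one string changes this number by $O(s^{1/3})$. By the bounded differences inequality, it deviates from its mean by more than $s^{0.9}$ with probability at most $\exp(-s^{0.1})$. So $Z'$ is $u_{i+1}$-typical with probability $1-o(1)$.

Now apply (3) with $F$ the translate chosen for one string. That string meets another of its batch with probability at most $(L+1)/(pT)+o(1)$, which is at most $1/(4L)$ since $T$ is large. By Markov's inequality, with probability at least $1/2$, at most $\kappa/(2L)$ strings of the batch meet another. Fix an outcome in which this holds and $Z'$ is typical. Discard the overlapping strings, still treating their vertices as covered.

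After $T$ batches, the discarded strings have total length at most $s/(2L)+TL\le s/L$. The claim about detours follows from (c) and $u_T\ge p$. ∎

### Step 4: joining and absorbing

To *use* a detour, we remove its gadget from the path containing it and then add the detour. Call a detour *available* if its gadget is still on one of the placed paths, and its vertices avoid the placed paths and all earlier detours.

Suppose the detours used so far have $w$ vertices in total. At most $s/L$ gadgets were discarded, at most $w$ have been used, and at most $(r+3)w$ of the $(y,\mathbf x)$-detours meet an earlier one. So for every $(y,\mathbf x)$, the number of available detours is at least
$$p^{r+3}s/20-s/L-(r+4)w-o(s). \tag{4}$$

**Joining.** There are at most $s/L$ placed paths, each inside a coset of $H$. List them with those inside $H$ first. We join the last vertex $y$ of each path to the first vertex $y'$ of the next.

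We have $y+y'\in H$, except at most once, when $y+y'\in H+e$. By (†), we can write $y+y'=x_1+\dots+x_r$ with $r\le\ell$, where the $x_i$ are independent unused colours from $X$, together with $e$ in the exceptional case. Use an available $(y,\mathbf x)$-detour, and then add the edge of colour $d$, which ends at $y'$.

All the joins together use at most $\ell s/L$ colours of $X$, and $w\le(\ell+3)s/L$ throughout. Since $L$ is large, (†) always applies and (4) is always positive. We obtain a single path, which uses no member of $S$ twice.

**Absorbing.** Let $z_1,\dots,z_k$ be the members of $S$ not used by this path. Then
$$k\le|S\setminus A|+|X|+s/L+o(s)\le5\eta s .$$
Extend the path from its last vertex by using an available detour with $\mathbf x=(z_1)$. This incorporates $z_1$ and leaves one colour $d_1$ of the gadget unused. For $i=2,\dots,k$, extend the path by using an available detour with $\mathbf x=(d_{i-1},z_i)$, which leaves one colour $d_i$ unused. For $i<k$, choose the $i$th gadget so that it does not contain the vector $z_{i+1}$. This excludes at most one gadget and ensures that $d_i$ and $z_{i+1}$ are independent.

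Throughout this process $r\le2$ and $w\le5k+(\ell+3)s/L\le26\eta s$. Since $p^5/20=500\eta$, the quantity (4) is at least
$$(500\eta-1/L-156\eta)s-o(s)>1 .$$
So every extension is possible. The final path uses every member of $S$ except at most one, and is an $S$-path. This proves Proposition B, and with it Theorem 1. ∎
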